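\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pluriharmonic Majorants and the Fredholm Index]{Pluriharmonic Majorants and the Fredholm Index of Invariant Subspaces in Several Variables}
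\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\MM$ be a nonzero invariant subspace of a Hilbert space of analytic functions on the ball or the polydisc in $\C^d$, $d\geq2$, and suppose that the coordinate multiplications form a Fredholm tuple on $\MM$. Gleason, Richter, and Sundberg proved that the suitably normalized index of this tuple is $1$ if the space is the Drury--Arveson space. They proved the same for the Hardy spaces, provided that $\MM$ contains a nonzero bounded function. This left open the case of a general invariant subspace of a Hardy space.

We shall show that every integer is the index of an invariant subspace of the Hardy space of the polydisc. In the Hardy space of the ball every positive integer, and for even $d$ every integer, is the index of an essentially normal invariant subspace.

For a large class of unitarily invariant spaces on the ball we find the exact dividing line. The index is $1$ for all Fredholm invariant subspaces $\MM\neq(0)$ with polynomially bounded quotient if and only if $|f|^2$ has a pluriharmonic majorant for every $f$ in the space.
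\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $d\geq2$, let $B_d$ be the open unit ball of $\C^d$, and let $\D^d$ be the unit polydisc. By a {\it Hilbert module} we mean a Hilbert space $\XX$ together with a commuting tuple $T=(T_1,\ldots,T_d)$ of bounded operators. On a space of functions $T_i$ will be multiplication by $z_i$. A closed subspace $\MM$ is {\it invariant} if $T_i\MM\subseteq\MM$ for each $i$, and then $\MM$ and $\XX/\MM$ are again Hilbert modules.

For $\lambda\in\C^d$ let $H_j(\XX,\lambda)$, $0\leq j\leq d$, be the homology spaces of the Koszul complex of $T-\lambda$, numbered so that
\[
H_0(\XX,\lambda)=\XX\Big/\sum_{i=1}^d(T_i-\lambda_i)\XX .
\]
If all of them have finite dimension, then $\XX$ is {\it Fredholm at} $\lambda$, and we set
\[
\ind(\XX,\lambda)=\sum_{j=0}^d(-1)^j\dim H_j(\XX,\lambda).
\]
Some authors multiply this number by $(-1)^d$. We call $\XX$ {\it essentially normal} if all commutators $T_i^*T_j-T_jT_i^*$ are compact, and {\it polynomially bounded} if $\|p(T)\|\leq C\sup_{B_d}|p|$ for all polynomials $p$.

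We shall say that a reproducing kernel $k$ on $B_d$ is {\it regular} if
\begin{equation}\label{regular}
k_\lambda(z)=\sum_{n=0}^\infty a_n\la z,\lambda\ra^n,\qquad a_0=1,\quad a_n>0,\quad \frac{a_{n+1}}{a_n}=1+O\Big(\frac1n\Big),
\end{equation}
and we write $\HH(k)$ for the associated space. The basic examples are the kernels $(1-\la z,\lambda\ra)^{-s}$, $s>0$, for which $a_n$ is comparable to $(n+1)^{s-1}$. The values $s=1$, $s=d$, and $s=d+1$ give the Drury--Arveson space $H^2_d$, the Hardy space $H^2(\partial B_d)$, and the Bergman space. If $1-1/k$ is positive definite, as it is for $s\leq1$, then $k$ is a {\it complete Nevanlinna--Pick (NP) kernel}.

By Beurling's theorem every nonzero invariant subspace of $H^2(\D)$ has index $1$. The following extension to several variables is due to Gleason, Richter, and Sundberg, \cite{GlRS}.

\begin{thm}\label{known}
Let $\MM$ be a nonzero invariant subspace of $\HH$. Assume either that $\HH=\HH(k)$ for a regular complete NP kernel $k$, or that $\HH$ is $H^2(\partial B_d)$ or $H^2(\D^d)$ and $\MM$ contains a nonzero bounded function. Then $\ind(\MM,\lambda)=1$ at each point $\lambda$ of the underlying domain at which $\MM$ is Fredholm.
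\end{thm}

The number $1$ here is the fiber dimension of $\MM$, that is, the largest dimension of the spaces $\{f(\lambda):f\in\MM\}$. Greene, Richter, and Sundberg, \cite{GrRS}, had shown that for vector-valued $H^2_d$ the fiber dimension determines Arveson's curvature invariant, \cite{Arv00}, of the quotient. The vector version of Theorem~\ref{known} then gave the equality of curvature and index that Arveson had asked for in \cite{Arv02}.

Both parts of the theorem depend on the presence of a multiplier in $\MM$. For complete NP kernels one is supplied by a theorem of McCullough and Trent, \cite{MT}. The Hardy spaces, however, have nonzero invariant subspaces without nonzero bounded functions (see \cite{Ru69}, \cite{Ru80}). Thus Theorem~\ref{known} leaves open whether the index of a Fredholm invariant subspace of a Hardy space must equal its fiber dimension.

Most is known for the bidisc, where $-\ind(\MM,0)$ is the index of Yang's fringe operator. Yang proved that $\ind(\MM,0)=1$ for all Hilbert--Schmidt submodules (see \cite{Ya01}, \cite{Ya19}). The only examples outside this class recorded by Luo, Izuchi, and Yang, \cite{LIY}, are not Fredholm. Fang, \cite{Fa07}, showed that several other integer invariants behave on the polydisc as they do in $H^2_d$. Our first result is that the index is nevertheless arbitrary.

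\begin{thm}\label{polydisc}
For every $d\geq2$ and every integer $n$ there is an invariant subspace $\MM$ of $H^2(\D^d)$, without common zeros in $\D^d$, such that for all $\lambda\in\D^d$ the module $\MM$ is Fredholm at $\lambda$ and $\ind(\MM,\lambda)=n$.
\end{thm}

Note that $n$ may be zero or negative. This cannot happen for a nonzero space of analytic functions of one variable. On the ball the examples can be made essentially normal.

\begin{thm}\label{ball}
Let $k$ be a regular kernel on $B_d$ with $\sup_n a_n=\infty$. Let $n$ be a positive integer or, if $d$ is even, any integer. Then there is an invariant subspace $\MM$ of $\HH(k)$, without common zeros in $B_d$, such that for all $\lambda\in B_d$ the module $\MM$ is Fredholm at $\lambda$ and $\ind(\MM,\lambda)=n$.

Furthermore, $\MM$ and $\HH(k)/\MM$ are essentially normal, and $\HH(k)/\MM$ is polynomially bounded.
\end{thm}

This applies to $H^2(\partial B_d)$. It also shows that for the kernels $(1-\la z,\lambda\ra)^{-s}$ the index always equals the fiber dimension if and only if $s\leq1$.

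The hypothesis on $\{a_n\}$ is explained by the central estimate of \cite{GrRS}. By Lemma~2.2 of that paper, if $k$ is a complete NP kernel and $f\in\HH(k)$, then
\begin{equation}\label{majorant}
|f(\lambda)|^2\leq\frac{\|k_\lambda f\|^2}{\|k_\lambda\|^2}\leq\Re V_f(\lambda),\qquad V_f(\lambda)=2\la f,k_\lambda f\ra-\|f\|^2,
\end{equation}
and $V_f$ is analytic. There this pluriharmonic majorant controls boundary values. We shall use it as a substitute for a multiplier in $\MM$, in spaces whose kernel need not be a complete NP kernel. This gives the following characterization.

\begin{thm}\label{dichotomy}
For a regular kernel $k$ on $B_d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_n a_n<\infty$.
\item[(b)] For each $f\in\HH(k)$ the function $|f|^2$ has a pluriharmonic majorant.
\item[(c)] If $\MM\neq(0)$ is an invariant subspace and $\HH(k)/\MM$ is polynomially bounded, then $\ind(\MM,\lambda)=1$ at each $\lambda\in B_d$ at which $\MM$ is Fredholm.
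\end{enumerate}
\end{thm}

As observed in \cite[Proposition~2.3]{GrRS}, the majorant forces every slice $t\mapsto f(t\zeta)$ to belong to $H^2(\D)$. When this fails, we can prescribe the values of $f$ on a set $Z$ made up of fine discrete circles in countably many complex lines. Then $\ell^2(Z)$ is a quotient of our space. At the same time $Z$ can be made so rich that it is a sampling set for a second space $\KK$ of analytic functions, so that $\KK$ embeds into $\ell^2(Z)$. The examples are obtained by pulling back copies of $\KK$, or of its annihilator.

In one variable, invariant subspaces of the Bergman space with arbitrary positive index were found by Apostol, Bercovici, Foias, and Pearcy, \cite{ABFP}. Explicit constructions by means of sampling and interpolation are due to Hedenmalm, \cite{He}, and Hedenmalm, Richter, and Seip, \cite{HRS}, and lacunary ones to Borichev, \cite{Bo}. The idea of looking above the zero-based subspace of an interpolating sequence that is dominating in the sense of Brown, Shields, and Zeller, \cite{BSZ}, appears in the work of Aleman, Richter, and Sundberg, \cite{ARS}. The new difficulty for $d\geq2$ is that the Fredholm property is not automatic. The norm of $\KK$ is carried by countably many lines, and their weights must be chosen so that the whole Koszul complex can be controlled.

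Section~\ref{S3} contains the argument with the majorant. We construct $Z$ and $\KK$ in Section~\ref{S4}, and we prove Theorems~\ref{polydisc} and~\ref{ball} in Section~\ref{S5}. Section~\ref{S6} treats the curvature invariant and the Samuel multiplicity.

\section{Some preliminaries}\label{S2}

A {\it module map} is a bounded linear map that intertwines the tuples of two Hilbert modules. We shall use the following standard facts about Koszul complexes (see \cite{Cu}, \cite{EP}).

\begin{enumerate}
\item[(F1)] The points at which $\XX$ is Fredholm form an open set. On this set the index is locally constant and each $\dim H_j(\XX,\cdot)$ is upper semicontinuous.
\item[(F2)] A short exact sequence $0\to\XX_1\to\XX\to\XX_2\to0$ of module maps induces a long exact sequence in homology. If two of the modules are Fredholm at $\lambda$, then so is the third, and $\ind(\XX,\lambda)=\ind(\XX_1,\lambda)+\ind(\XX_2,\lambda)$.
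\item[(F3)] If $\sum_i(T_i-\lambda_i)A_i=I$, where each $A_i$ commutes with $T_1,\ldots,T_d$, then $H_j(\XX,\lambda)=0$ for all $j$.
\item[(F4)] Let $\XX'$ be the space of bounded linear functionals on $\XX$, with the transposed tuple. If $\XX$ is Fredholm at $\lambda$, then so is $\XX'$, and $\ind(\XX',\lambda)=(-1)^d\ind(\XX,\lambda)$.
\item[(F5)] If one of the operators $T_i-\lambda_i$ is bounded below, then the homology of $T-\lambda$ is that of the other $d-1$ operators acting on $\XX/(T_i-\lambda_i)\XX$.
\item[(F6)] If $\XX$ is essentially normal and $I-\sum_iT_i^*T_i$ is compact, then $\XX$ is Fredholm at every point of $B_d$.
\end{enumerate}

Let $\PP_n$ be the space of homogeneous polynomials of degree $n$. We call a Hilbert module {\it graded} if it is the completion of the polynomials in a norm for which the spaces $\PP_n$ are mutually orthogonal.

\begin{lemma}\label{graded}
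If $\XX$ is graded and Fredholm at $0$, then $\dim H_0(\XX,0)=1$ and $H_j(\XX,0)=0$ for $j\geq1$. Consequently, a graded module that satisfies the hypothesis of {\rm(F6)} has index $1$ at every point of $B_d$.
\end{lemma}

\begin{proof}
The Koszul complex at $0$ is the orthogonal sum over $n\geq0$ of the finite dimensional complexes with terms $\PP_{n-j}\otimes\Lambda^j\C^d$. For $n=0$ this complex consists of the constants. For $n\geq1$ it is exact, because $z_1,\ldots,z_d$ is a regular sequence in the polynomial ring. Hence the boundaries are dense in the cycles that are orthogonal to the constants. Since $\XX$ is Fredholm, the boundary maps have closed range, and the first statement follows. The second follows from (F6) and (F1).
\end{proof}

Write $\|\cdot\|_*$ for the norm of $H^2_d$. If $k$ is regular and $p\in\PP_n$, then
\begin{equation}\label{norms}
\|p\|_*^2=a_n\|p\|_{\HH(k)}^2=\binom{n+d-1}{n}\int_{\partial B_d}|p|^2\,d\sigma,
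\end{equation}
where $\sigma$ is normalized surface measure. Since $a_{n+1}/a_n\to1$, the tuple on $\HH(k)$ is unitarily equivalent to a compact perturbation of the tuple on $H^2_d$. The latter satisfies the hypothesis of (F6) by \cite{Arv98}. Thus $\HH(k)$ is essentially normal and has index $1$ throughout $B_d$. By (F5) the space $H^2(\D^d)$ has index $1$ throughout $\D^d$.

We also need a well-known consequence of the Fuglede--Putnam theorem.

\begin{lemma}\label{fuglede}
Let $\XX$ and $\YY$ be essentially normal, and let $A:\XX\to\YY$ be a module map with closed range. Then $\ker A$, $\XX/\ker A$, and $\YY/\ran A$ are essentially normal.
\end{lemma}

\begin{proof}
Let $T$ and $S$ be the two tuples. The Fuglede--Putnam theorem in the Calkin algebra of $\XX\oplus\YY$ shows that $AT_i^*-S_i^*A$ is compact. Hence, modulo compact operators, $A^*A$ commutes with $T_i$ and $AA^*$ commutes with $S_i$. As $A$ has closed range, the projections onto $\ker A$ and $\ran A$ are continuous functions of $A^*A$ and $AA^*$. So they also commute with the respective tuples modulo compact operators, and the lemma follows.
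\end{proof}

\section{Pluriharmonic majorants and the index}\label{S3}

For a function $g$ on $B_d$ and $0<r<1$ we write $g_r(z)=g(rz)$.

\begin{prop}\label{positive}
Let $k$ be regular, and let $\MM\subseteq\HH(k)$ be an invariant subspace such that $\HH(k)/\MM$ is polynomially bounded. Suppose that $0\neq f\in\MM$ and that $|f|^2$ has a pluriharmonic majorant. Then $\MM$ is Fredholm at each $\lambda\in B_d$ with $f(\lambda)\neq0$, and $\ind(\MM,\lambda)=1$ at each $\lambda\in B_d$ at which $\MM$ is Fredholm.
\end{prop}

\begin{proof}
Choose an analytic function $V$ with $|f|^2\leq\Re V$, and set
\[
\psi=\frac1{1+V},\qquad \varphi=\psi f .
\]
Since $|1+V|\geq1+|f|^2$, both functions are bounded by $1$. They need not belong to $\HH(k)$, but we shall see that $\varphi$ annihilates the quotient in a limiting sense.

Let $\pi$ be the quotient map and let $T$ be the tuple on $\HH(k)/\MM$. By hypothesis $p\mapsto p(T)$ extends to a bounded homomorphism on the ball algebra. The homogeneous expansion of $f_r$ converges in $\HH(k)$ and uniformly on $\ol{B_d}$, so $f_r(T)\pi1=\pi f_r$. Also $\pi f_r\to\pi f=0$ as $r\to1$. Therefore
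\[
\varphi_r(T)\pi1=\psi_r(T)\pi f_r\to0 .
\]
The operators $\varphi_r(T)$ are uniformly bounded and commute with $T$, and $\pi1$ is cyclic for $T$. Hence $\varphi_r(T)\to0$ strongly.

Now let $f(\lambda)\neq0$, so that $\varphi(\lambda)\neq0$. By the solution of Gleason's problem (\cite[Section~6.6]{Ru80}) there are $g_i\in H^\infty(B_d)$ with $\varphi-\varphi(\lambda)=\sum_i(z_i-\lambda_i)g_i$. Thus
\[
\varphi_r(T)-\varphi(\lambda)I=\sum_{i=1}^d(rT_i-\lambda_i)\,(g_i)_r(T).
\]
Along some sequence $r\to1$ each $(g_i)_r(T)$ converges in the weak operator topology to an operator $A_i$ that commutes with $T$. We obtain $\sum_i(T_i-\lambda_i)A_i=-\varphi(\lambda)I$. By (F3) and (F2), $\MM$ is Fredholm at $\lambda$ and $\ind(\MM,\lambda)=\ind(\HH(k),\lambda)=1$. Such points $\lambda$ are dense in $B_d$, so (F1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
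If (a) holds, then $\HH(k)\subseteq H^2_d$ by \eqref{norms}. Hence (b) follows from \eqref{majorant}, applied in the space $H^2_d$. Proposition~\ref{positive} shows that (b) implies (c). Finally, (c) implies (a) by the case $n=2$ of Theorem~\ref{ball}, whose proof below does not use the present section.
\end{proof}

\begin{exam}
Let $a_n=(n+1)^{-\sin^2(\log\log(n+e))}$. This defines a regular kernel that satisfies (a), and $\liminf a_n=0$, $\limsup a_n=1$. By the renewal theorem the coefficients of a regular complete NP kernel converge, so they cannot be comparable to $a_n$. Thus (c) holds for this space, although Theorem~\ref{known} does not cover it.
\end{exam}

\section{Interpolation and sampling on lacunary circles}\label{S4}

In this section and the next we treat two cases together.

In the {\it case of the ball}, $\Omega=B_d$, $\Sigma=\partial B_d$, and $\HH=\HH(k)$, where $k$ is regular and $\sup_na_n=\infty$. In the {\it case of the bidisc}, $d=2$, $\Omega=\D^2$, $\Sigma=\T^2$, $\HH=H^2(\D^2)$, and we set $a_n=n+1$. In both cases $\sigma$ is the natural probability measure on $\Sigma$. Unless otherwise indicated, $c$ and $C$ are positive constants that depend only on $\HH$.

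The reproducing kernel of $\HH$ is $\sum_nK_n$, where $K_n$ is the kernel of the subspace $\PP_n$. In the two cases
\[
K_n(\zeta,\eta)=a_n\la\zeta,\eta\ra^n\qquad\text{and}\qquad
K_n(\zeta,\eta)=\sum_{i=0}^n(\zeta_1\ol{\eta_1})^i(\zeta_2\ol{\eta_2})^{n-i}.
\]
By \eqref{regular} there is a $\kappa>0$ such that
\begin{equation}\label{doubling}
c\,(n/m)^\kappa\leq a_m/a_n\leq C\,(m/n)^\kappa,\qquad 1\leq n\leq m .
\end{equation}
Hence for $\zeta,\eta\in\Sigma$ we have in both cases
\begin{equation}\label{kernel}
K_n(\zeta,\zeta)=a_n,\qquad \sup_n|K_n(\zeta,\eta)|<\infty\quad\text{if }\eta\notin\C\zeta .
\end{equation}

We first choose finite sets $E_1\subseteq E_2\subseteq\cdots\subseteq\Sigma$ of pairwise nonproportional points. Let $v_j$ denote normalized counting measure on $E_j$. We want that for each $n$ and all sufficiently large $j$
\begin{equation}\label{design}
\int|p|^2\,dv_j\geq4^{-d}\int|p|^2\,d\sigma\qquad\text{for all }p\in\PP_n .
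\end{equation}
For the bidisc we take $E_j=\{(\omega,1):\omega^{2^j}=1\}$. Then the two integrals are equal when $n<2^j$.

For the ball let $\varrho(\zeta,\eta)=(1-|\la\zeta,\eta\ra|^2)^{1/2}$. This is a metric on the set of complex lines, and a $\varrho$-ball of radius $t\leq1$ has $\sigma$-measure $t^{2d-2}$. Inductively, let $E_j\supseteq E_{j-1}$ be a maximal set whose points have mutual distances at least $2^{-j}$. The open balls of radius $2^{-j}$ about these points cover $\Sigma$, and those of half that radius are disjoint. Thus
\begin{equation}\label{card}
4^{j(d-1)}\leq\#E_j\leq4^{(j+1)(d-1)} .
\end{equation}
Partition $\Sigma$ into Borel sets $A_\zeta$, $\zeta\in E_j$, with $A_\zeta$ in the ball of radius $2^{-j}$ about $\zeta$. Then $\sigma(A_\zeta)\leq4^{d-1}/\#E_j$. For $p\in\PP_n$ the function $|p|^2$ is continuous with respect to $\varrho$, so $\sum_\zeta\sigma(A_\zeta)|p(\zeta)|^2\to\int|p|^2d\sigma$ as $j\to\infty$. The convergence is uniform on the unit sphere of the finite dimensional space $\PP_n$, and \eqref{design} follows.

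For positive integers $j$ and $N$ set
\[
Z(j,N)=\{100^{-1/N}\omega\zeta:\ \omega^N=1,\ \zeta\in E_j\}\subseteq\Omega .
\]
We call a sequence $\{(j_l,N_l)\}_{l\geq1}$ {\it admissible} if for each $l$ we have $j_{l+1}>j_l$, $N_{l+1}\geq2N_l$, and \eqref{design} holds for $j=j_{l+1}$ and all $n\leq N_l$. Every subsequence of an admissible sequence is admissible. With an admissible sequence we associate
\[
r_l=100^{-1/N_l},\qquad Z=\bigcup_{l\geq1}Z(j_l,N_l).
\]
The union is disjoint, and $Z$ has no accumulation point in $\Omega$.

\begin{prop}\label{interp}
There are an admissible sequence and numbers $w_\lambda>0$, $\lambda\in Z$, such that $Rf=(w_\lambda f(\lambda))_{\lambda\in Z}$ defines a module map of $\HH$ onto $\ell^2(Z)$.
\end{prop}

\begin{proof}
Call $N\geq1$ a {\it record} if $a_N\geq a_n$ for all $n\leq N$. Since $\{a_n\}$ is unbounded, there are infinitely many records, and $a_N\to\infty$ along them. Fix $j$, let $N$ be a record, put $r=100^{-1/N}$, and define
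\[
R_{j,N}:\HH\to\ell^2(Z(j,N)),\qquad R_{j,N}f=(Na_N)^{-1/2}f|_{Z(j,N)} .
\]
The entry of $R_{j,N}R_{j,N}^*$ that belongs to the points $r\omega\zeta$ and $r\omega'\eta$ is
\[
\frac1{Na_N}\sum_{n\geq0}r^{2n}(\omega\ol{\omega'})^nK_n(\zeta,\eta).
\]
By the discrete Fourier transform in $\omega$, this operator is unitarily equivalent to the direct sum of the $E_j\times E_j$ matrices
\[
G_i(\zeta,\eta)=\frac1{a_N}\sum_{m\geq0}r^{2(i+mN)}K_{i+mN}(\zeta,\eta),\qquad 0\leq i<N .
\]
Consider a diagonal entry. All terms are positive, and by \eqref{doubling} the term $m=1$ is at least $c$. The term $m=0$ is at most $1$ because $N$ is a record, and the terms $m\geq1$ add up to at most $C\sum_m100^{-2m}(m+1)^\kappa$. By \eqref{kernel} the other entries are bounded in modulus by $C_j/a_N$, where $C_j$ does not depend on $i$ or $N$. Hence there are $c_0,C_0>0$, independent of $j$, such that
\begin{equation}\label{block}
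c_0I\leq R_{j,N}R_{j,N}^*\leq C_0I
\end{equation}
for all records $N$ beyond a bound that depends on $j$. For a polynomial $f$ we have $\|R_{j,N}f\|^2\leq a_N^{-1}\,\#E_j\,\sup_\Omega|f|^2$. Together with \eqref{block} this shows that for fixed $j$ and every $f\in\HH$, $\|R_{j,N}f\|\to0$ as $N\to\infty$ through the records.

We now choose the sequence inductively and write $R_l=R_{j_l,N_l}$. Given the first $l-1$ terms, choose $j_l$ as admissibility requires. Then choose a record $N_l\geq2N_{l-1}$ so large that \eqref{block} holds and
\[
\|R_lR_m^*\|\leq c_0\,2^{-l-m-1}\qquad\text{for all }m<l .
\]
This is possible because each $R_m^*$ has finite rank. The off-diagonal part of the block matrix $(R_lR_m^*)$ then has norm at most $c_0/2$. Hence $Rf=(R_lf)_{l\geq1}$ is bounded and $RR^*\geq(c_0/2)I$, so $R$ is onto.
\end{proof}

For the rest of this section we fix an arbitrary admissible sequence. Define measures on $\Sigma$ by
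\begin{equation}\label{measures}
\alpha_l=\sum_{m=1}^l2^{m-2l}\,v_{j_m},\qquad \nu_n=\sum_{l\geq1}r_l^{2n}\alpha_l ,
\end{equation}
and let $\gamma_n=\nu_n(\Sigma)$. The support of $\alpha_l$ is $E_{j_l}$, and
\begin{equation}\label{alpha}
\alpha_l\leq4\alpha_{l+1},\qquad \alpha_l\geq2^{-l}v_{j_l},\qquad \alpha_l(\Sigma)\leq2^{1-l}.
\end{equation}
Thus no line loses weight too quickly, while the newest set of lines always carries a fixed share of the mass. The first property will give sampling, and the second the Fredholm property.

\begin{lemma}\label{nu}
\begin{enumerate}
\item[(a)] There are $\varepsilon_n\to0$ such that $(1-\varepsilon_n)\nu_n\leq\nu_{n+1}\leq\nu_n$.
\item[(b)] For all $n\geq0$ and $p\in\PP_n$ we have $\int|p|^2d\nu_n\geq c\,\gamma_n\int|p|^2d\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{alpha}, $r_l^{2n}\alpha_l\leq4(r_l/r_{l+1})^{2n}\nu_n$. Hence for each $L$
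\[
0\leq\nu_n-\nu_{n+1}=\sum_{l\geq1}(1-r_l^2)r_l^{2n}\alpha_l\leq\Big(4\sum_{l<L}(r_l/r_{l+1})^{2n}+1-r_L^2\Big)\nu_n .
\]
We obtain (a) by letting first $n\to\infty$ and then $L\to\infty$.

For (b) let $l$ be the least index with $n\leq N_l$. Then $2n\leq N_{l+1}$, so $\nu_n\geq\frac1{100}2^{-l-1}v_{j_{l+1}}$. Admissibility gives $\int|p|^2d\nu_n\geq c\,2^{-l}\int|p|^2d\sigma$. If $m<l$, then $2n>2N_{l-1}\geq(l-m)N_m$, and so $r_m^{2n}\leq4^{m-l}$. Therefore
\[
\gamma_n\leq\sum_{m<l}4^{m-l}2^{1-m}+\sum_{m\geq l}2^{1-m}\leq6\cdot2^{-l},
\]
and (b) follows.
\end{proof}

Let $\KK$ be the completion of the polynomials in the norm
\[
\Big\|\sum_np_n\Big\|_\KK^2=\sum_n\int|p_n|^2\,d\nu_n,\qquad p_n\in\PP_n .
\]
By Lemma~\ref{nu} this is a graded Hilbert module, and $\gamma_{n+1}/\gamma_n\to1$. Since $\sup_\Omega|p_n|^2\leq\dim\PP_n\int|p_n|^2d\sigma$, the lemma also shows that $\KK$ is a space of analytic functions on $\Omega$ with bounded point evaluations.

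\begin{prop}\label{sampling}
There are numbers $\mu_\lambda>0$, $\lambda\in Z$, such that $Jf=(\mu_\lambda^{1/2}f(\lambda))_{\lambda\in Z}$ defines a module map $\KK\to\ell^2(Z)$ that is bounded below.
\end{prop}

\begin{proof}
For a polynomial $g(t)=\sum_n\hat g(n)t^n$ in one variable consider the seminorms given by
\[
S_l(g)^2=\frac1{N_l}\sum_{\omega^{N_l}=1}|g(r_l\omega)|^2,\qquad I_l(g)^2=\sum_n|\hat g(n)|^2r_l^{2n}.
\]
Fix $l$ and write $g=\sum_{m\geq0}g_m$, where $g_m$ contains the terms with $mN_l\leq n<(m+1)N_l$. Any $N_l$ consecutive powers are orthonormal for the normalized counting measure on the $N_l$-th roots of unity. Furthermore, $(r_l/r_{l+1})^{N_l}\leq1/10$. Hence
\[
S_l(g_m)=I_l(g_m)\leq10^{-m}I_{l+1}(g).
\]
It follows that $S_l(g)$ and $I_l(g)$ both differ from $I_l(g_0)$ by at most $\frac19I_{l+1}(g)$. Thus
\begin{equation}\label{alias}
|S_l(g)-I_l(g)|\leq\tfrac29\,I_{l+1}(g).
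\end{equation}

For $\lambda=r_l\omega\zeta\in Z(j_l,N_l)$ set $\mu_\lambda=\alpha_l(\{\zeta\})/N_l$. If $p$ is a polynomial and $p_\zeta(t)=p(t\zeta)$, then
\[
\|Jp\|^2=\sum_l\int S_l(p_\zeta)^2\,d\alpha_l(\zeta),\qquad \|p\|_\KK^2=\sum_l\int I_l(p_\zeta)^2\,d\alpha_l(\zeta).
\]
By Minkowski's inequality, \eqref{alias}, and $\alpha_l\leq4\alpha_{l+1}$,
\[
\big|\,\|Jp\|-\|p\|_\KK\big|\leq\frac29\Big(\sum_l\int I_{l+1}(p_\zeta)^2\,d\alpha_l(\zeta)\Big)^{1/2}\leq\frac49\|p\|_\KK .
\]
The polynomials are dense in $\KK$, so this proves the proposition.
\end{proof}

\section{Invariant subspaces of prescribed index}\label{S5}

We shall first show that $\KK$ is Fredholm throughout $\Omega$. For the ball this rests on an approximation that works for all the measures $v_j$ at once.

\begin{lemma}\label{approx}
In the case of the ball let $n\geq4$, $1\leq i\leq d$, and $p\in\PP_n$. Then there is a $q\in\PP_{n-1}$ such that
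\[
\int|\ol{z_i}\,p-q|^2\,dv_j\leq\frac Cn\int|p|^2\,d\sigma\qquad\text{for all }j\geq1 .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in E_j$. The number of $\eta\in E_j\setminus\{\zeta\}$ with $\varrho(\zeta,\eta)\leq t$ is zero for $t<2^{-j}$. For $t\geq2^{-j}$ it is at most $(3\cdot2^jt)^{2d-2}$, by a comparison of measures. Integration against $-d(e^{-nt^2/8})$ gives
\begin{equation}\label{schur}
\sum_{\eta\in E_j\setminus\{\zeta\}}e^{-n\varrho(\zeta,\eta)^2/8}\leq\beta_j,\qquad \beta_j=C_1(4^j/n)^{d-1},
\end{equation}
where $C_1$ depends only on $d$.

Set $e=\ol{z_i}\,p-\frac1n\partial_ip$. With respect to $\|\cdot\|_*$ the reproducing kernel of $\PP_n$ is $\la z,\zeta\ra^n$. Hence $e(\zeta)=\la p,x_\zeta\ra_*$, where
\[
x_\zeta(z)=\zeta_i\la z,\zeta\ra^n-z_i\la z,\zeta\ra^{n-1}.
\]
For $\zeta,\eta\in\Sigma$ put $u=\la\eta,\zeta\ra$ and $\varrho=\varrho(\zeta,\eta)$. Then
\begin{align*}
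\la x_\zeta,x_\eta\ra_*&=\ol{\eta_i}\,x_\zeta(\eta)-\tfrac1n\partial_ix_\zeta(\eta)\\
&=u^{n-2}\Big[(u\zeta_i-\eta_i)(u\ol{\eta_i}-\ol{\zeta_i})+\tfrac1n(u-\eta_i\ol{\zeta_i})\Big].
\end{align*}
We have $|u\zeta-\eta|=|\ol u\eta-\zeta|=\varrho$ and $|u|^{n-2}\leq e^{-n\varrho^2/4}$. Therefore
\[
|\la x_\zeta,x_\eta\ra_*|\leq\frac Cn\,e^{-n\varrho^2/8},\qquad |u|^{n-1}\leq e^{-n\varrho^2/8}.
\]
Apply the Schur test and \eqref{schur} to the Gram matrices of $\{x_\zeta\}$ and of $\{\la z,\zeta\ra^{n-1}\}$, $\zeta\in E_j$. We obtain, for all $h\in\PP_{n-1}$,
\begin{equation}\label{bessel}
\sum_{\zeta\in E_j}|e(\zeta)|^2\leq\frac Cn(1+\beta_j)\|p\|_*^2,\qquad
\sum_{\zeta\in E_j}|h(\zeta)|^2\leq(1+\beta_j)\|h\|_*^2 .
\end{equation}

Let $j_*$ be the largest $j$ with $\beta_j\leq1/2$. For this index the second Gram matrix is at least $\frac12I$. So there is an $h\in\PP_{n-1}$ with $h=e$ on $E_{j_*}$ and
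\[
\|h\|_*^2\leq2\sum_{\zeta\in E_{j_*}}|e(\zeta)|^2\leq\frac Cn\|p\|_*^2 .
\]
If there is no such index, take $j_*=0$ and $h=0$. Set $q=\frac1n\partial_ip+h$, so that $\ol{z_i}\,p-q=e-h$. This function vanishes on $E_j$ for $j\leq j_*$, because the sets are nested. For $j>j_*$ we have $1+\beta_j\leq3\beta_j$, and \eqref{card} and \eqref{bessel} give
\[
\int|e-h|^2\,dv_j\leq4^{-j(d-1)}\,\frac Cn\,\beta_j\|p\|_*^2\leq\frac C{n^d}\|p\|_*^2 .
\]
The lemma now follows from \eqref{norms}.
\end{proof}

\begin{prop}\label{fredholm}
For every admissible sequence the module $\KK$ is Fredholm of index $1$ at each point of $\Omega$. In the case of the ball it is essentially normal.
\end{prop}

\begin{proof}
We begin with the ball. For $p\in\PP_n$ we have $\sum_i\|T_ip\|^2=\int|p|^2d\nu_{n+1}$. So $I-\sum_iT_i^*T_i$ is compact by Lemma~\ref{nu}(a).

Let $n\geq4$, let $p\in\PP_n$ be a unit vector of $\KK$, and put $b=\int|z_ip|^2d\nu_n\leq1$. Then
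\[
(1-\varepsilon_n)b\leq\|T_ip\|^2\leq b .
\]
Let $b'$ be the squared norm in $L^2(\nu_n)$ of the projection of $\ol{z_i}\,p$ onto $\PP_{n-1}$. We have $T_i^*p\in\PP_{n-1}$ and $\la T_i^*p,q\ra=\int\ol{z_i}\,p\,\ol q\,d\nu_n$ for $q\in\PP_{n-1}$. Hence Lemma~\ref{nu}(a) gives
\[
(1-\varepsilon_{n-1})b'\leq\|T_i^*p\|^2\leq b' .
\]
The measure $\nu_n$ is a combination of the $v_j$ with nonnegative coefficients whose sum is $\gamma_n$. With $q$ as in Lemma~\ref{approx} we conclude from Lemma~\ref{nu}(b) that
\[
0\leq b-b'\leq\int|\ol{z_i}\,p-q|^2d\nu_n\leq\frac Cn\,\gamma_n\int|p|^2d\sigma\leq\frac Cn .
\]
Thus the selfadjoint operator $T_i^*T_i-T_iT_i^*$, which leaves each $\PP_n$ invariant, has norm $o(1)$ on $\PP_n$. So it is compact. The mixed commutators are compact by Fuglede's theorem in the Calkin algebra, and Lemma~\ref{graded} applies.

We turn to the bidisc and fix $\lambda\in\D^2$. Since $|z_i|=1$ on $\Sigma$, Lemma~\ref{nu}(a) shows that $I-T_i^*T_i$ is compact for $i=1,2$. Hence $T_i-\lambda_i$ has closed range. It is injective because $\KK$ consists of analytic functions, so it is bounded below.

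Let $\YY\subseteq\KK$ be the closed span of the powers of $z_2$, and note that $\|z_2^n\|_\KK^2=\gamma_n$. Choose $t$ with $|\lambda_1|<t<1$. As $\gamma_{n+1}/\gamma_n\to1$, there is a $C_t$ with $t^{2m}\gamma_n\leq C_t\gamma_{m+n}$ for all $m,n\geq0$. For a polynomial $p=\sum c_{mn}z_1^mz_2^n$ the Cauchy--Schwarz inequality and Lemma~\ref{nu}(b) give
\[
\sum_n\gamma_n\Big|\sum_mc_{mn}\lambda_1^m\Big|^2\leq\frac{C_t}{1-|\lambda_1/t|^2}\sum_{m,n}\gamma_{m+n}|c_{mn}|^2\leq C_\lambda\|p\|_\KK^2 .
\]
Hence $(Pf)(z)=f(\lambda_1,z_2)$ defines a bounded idempotent of $\KK$ onto $\YY$. The polynomials $p-Pp$ are dense in $\ker P$ and divisible by $z_1-\lambda_1$. It follows that $\ker P=(T_1-\lambda_1)\KK$. By (F5) the homology of $\KK$ at $\lambda$ is that of $T_2-\lambda_2$ on $\YY$. This operator is bounded below, and by the same argument its range is the kernel of the evaluation at $\lambda_2$. Thus the index is $1$.
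\end{proof}

\begin{lemma}\label{blocks}
Let $Z$ be associated with an admissible sequence. Then there are module maps of $\ell^2(Z)$ onto Hilbert modules $\XX_+$ and $\XX_-$ that are Fredholm at every $\lambda\in\Omega$ and satisfy
\[
\ind(\XX_+,\lambda)=-1,\qquad \ind(\XX_-,\lambda)=(-1)^d,\qquad H_0(\XX_\pm,\lambda)=0 .
\]
In the case of the ball both are essentially normal.
\end{lemma}

\begin{proof}
If $\lambda\in\Omega\setminus Z$, then the functions $(\ol{z_i}-\ol{\lambda_i})/|z-\lambda|^2$ are bounded on $Z$, so by (F3) the module $\ell^2(Z)$ has no homology at $\lambda$. If $\lambda\in Z$, then the same holds after we split off a one-dimensional summand, which has index $0$. Thus $\ell^2(Z)$ is Fredholm of index $0$ throughout $\Omega$.

With $J$ as in Proposition~\ref{sampling} set
\[
\XX_+=\ell^2(Z)/J\KK,\qquad \XX_-=\KK' .
\]
The bilinear pairing $\sum_\lambda x_\lambda y_\lambda$ identifies the module $\ell^2(Z)$ with its dual. Since $J$ is bounded below, its transpose is a module map of $\ell^2(Z)$ onto $\XX_-$. The Fredholm property and the values of the index follow from Proposition~\ref{fredholm}, (F2), and (F4). For the ball, $\XX_-$ is essentially normal because $\KK$ is, and $\XX_+$ is essentially normal by Lemma~\ref{fuglede}.

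The spaces $\sum_i(T_i-\lambda_i)\XX_\pm$ are closed, so it remains to show that a functional that annihilates one of them is zero. For $\XX_+$ such a functional lifts to a functional on $\ell^2(Z)$ that is supported in $Z\cap\{\lambda\}$ and annihilates $J1$. No coordinate of $J1$ vanishes, so it is zero. For $\XX_-$ it is given by an analytic function $g\in\KK$ with $(z_i-\lambda_i)g=0$, and so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{polydisc} and~\ref{ball}]
For $n=1$ take the whole space. Otherwise let $m=|n-1|$. We first treat the ball and the bidisc.

Split the admissible sequence of Proposition~\ref{interp} into $m$ infinite subsequences. They are admissible, and their sets $Z_1,\ldots,Z_m$ partition $Z$. Apply Lemma~\ref{blocks} to each $Z_i$, and let $\XX_i$ be the module $\XX_+$ if $n>1$, and the module $\XX_-$ if $n<1$. In the second case $d$ is even. Composing $R$ with the maps of the lemma, we obtain surjective module maps
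\[
\HH\longrightarrow\ell^2(Z)=\bigoplus_{i=1}^m\ell^2(Z_i)\longrightarrow\XX=\bigoplus_{i=1}^m\XX_i .
\]
Let $\MM$ be the kernel of the composition. For each $\lambda\in\Omega$ we have $\ind(\XX,\lambda)=1-n$. By (F2), $\MM$ is Fredholm at $\lambda$ and
\[
\ind(\MM,\lambda)=\ind(\HH,\lambda)-\ind(\XX,\lambda)=n .
\]
If $\lambda$ were a common zero of $\MM$, then evaluation at $\lambda$ would induce a nonzero functional on $H_0(\XX,\lambda)=0$. So $\MM$ has no common zeros, and in particular $\MM\neq(0)$.

For the ball, Lemma~\ref{fuglede} shows that $\MM$ and $\HH/\MM$ are essentially normal. The module $\HH/\MM$ is similar to a quotient of $\ell^2(Z)$, so it is polynomially bounded. This proves Theorem~\ref{ball}, and Theorem~\ref{polydisc} for $d=2$.

For the polydisc with $d>2$ we use $\MM\otimes H^2(\D^{d-2})$, where $\MM\subseteq H^2(\D^2)$ is as above. It has no common zeros. By (F5), applied to the last $d-2$ variables in turn, its homology at $\lambda\in\D^d$ is that of $\MM$ at $(\lambda_1,\lambda_2)$.
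\end{proof}

\section{An application to curvature and Samuel multiplicity}\label{S6}

Let $P_\MM$ denote the projection onto $\MM$. For an invariant subspace $\MM$ of $\HH=H^2_d$, Arveson's curvature invariant of the quotient is
\[
K(\HH/\MM)=\int\lim_{r\to1}\Big(1-\frac{\|P_\MM k_{r\zeta}\|^2}{\|k_{r\zeta}\|^2}\Big)\,d\sigma(\zeta).
\]
The same formula, with the Szeg\H{o} kernel and with integration over $\partial B_d$ or $\T^d$, defines the curvature of a quotient of a Hardy space. Furthermore, if $H_0(\XX,0)$ is finite dimensional, then $\XX$ has the Samuel multiplicity
\[
e(\XX)=d!\,\lim_{n\to\infty}n^{-d}\dim\Big(\XX\Big/\sum_{|\beta|=n}T^\beta\XX\Big).
\]
Eschmeier, \cite{Es}, proved that $e(\XX)$ is the generic value of $\dim H_0(\XX,\lambda)$ for $\lambda$ near $0$.

For $\HH=H^2_d$ and $\MM$ Fredholm at $0$ one has $K(\HH/\MM)=\ind(\HH/\MM,0)$ by \cite{GlRS}, and $e(\MM)+e(\HH/\MM)=e(\HH)$ by \cite{Es} and \cite{Fa09}. Neither identity extends to the Hardy spaces.

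\begin{thm}\label{curvature}
Let $\HH$ be $H^2(\partial B_d)$ or $H^2(\D^d)$, $d\geq2$, and let $m\geq1$. Then there is an invariant subspace $\MM$, Fredholm at every point of the domain, such that
\begin{gather*}
K(\HH/\MM)=0,\qquad \ind(\HH/\MM,0)=-m,\\
e(\MM)+e(\HH/\MM)=e(\HH)+m .
\end{gather*}
\end{thm}

\begin{proof}
Let $\MM$ be the subspace constructed above for $n=m+1$. The value of the index follows from (F2).

The curvature vanishes for every nonzero invariant subspace. This is known (see \cite{GY} for the bidisc), and it follows from the test function argument in \cite[Theorem~3.2]{GrRS}. Indeed, if $0\neq f\in\MM$, then $k_\lambda f\in\MM$, and hence
\[
1\geq\frac{\|P_\MM k_\lambda\|^2}{\|k_\lambda\|^2}\geq\frac{|f(\lambda)|^2}{\|k_\lambda f\|^2/\|k_\lambda\|^2}.
\]
The last denominator is the Poisson--Szeg\H{o} integral of $|f|^2$. So the right side has radial limit $1$ almost everywhere (see \cite{Ru69}, \cite{Ru80}).

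Since $0\notin Z$, the module $\ell^2(Z_i)$ has no homology at $0$. By (F2) and Lemma~\ref{graded}, $H_{j+1}(\XX_+,0)\cong H_j(\KK,0)=0$ for $j\geq1$. Another application of (F2) gives $H_j(\MM,0)=0$ for $j\geq1$, and by (F5) this remains true for the polydisc with $d>2$. By (F1) we have $\dim H_0(\MM,\lambda)=m+1$ for all $\lambda$ near $0$, so $e(\MM)=m+1$. Finally, $e(\HH)=1$, and $e(\HH/\MM)=0$ because $0$ is not a common zero of $\MM$.
\end{proof}

For odd $d$ the modules $\XX_+$ and $\XX_-$ have the same index, and so on the ball our construction gives only positive values. By Theorem~\ref{polydisc} there is no such restriction on the polydisc. We do not know the answer to the following question.

\begin{question}
Let $d\geq3$ be odd. Is there a nonzero invariant subspace $\MM$ of $H^2(\partial B_d)$ that is Fredholm at $0$ and satisfies $\ind(\MM,0)\leq0$?
\end{question}

\begin{thebibliography}{99}

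\bibitem{ARS} A. Aleman, S. Richter, and C. Sundberg, \emph{The majorization function and the index of invariant subspaces in the Bergman spaces}, J. Anal. Math. \textbf{86} (2002), 139--182.

\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias, and C. Pearcy, \emph{Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra. I}, J. Funct. Anal. \textbf{63} (1985), 369--404.

\bibitem{Arv98} W. Arveson, \emph{Subalgebras of $C^*$-algebras. III. Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{Arv00} W. Arveson, \emph{The curvature invariant of a Hilbert module over $\C[z_1,\ldots,z_d]$}, J. Reine Angew. Math. \textbf{522} (2000), 173--236.

\bibitem{Arv02} W. Arveson, \emph{The Dirac operator of a commuting $d$-tuple}, J. Funct. Anal. \textbf{189} (2002), 53--79.

\bibitem{Bo} A. Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. \textbf{505} (1998), 23--44.

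\bibitem{BSZ} L. Brown, A. Shields, and K. Zeller, \emph{On absolutely convergent exponential sums}, Trans. Amer. Math. Soc. \textbf{96} (1960), 162--183.

\bibitem{Cu} R. E. Curto, \emph{Fredholm and invertible $n$-tuples of operators. The deformation problem}, Trans. Amer. Math. Soc. \textbf{266} (1981), 129--159.

\bibitem{Es} J. Eschmeier, \emph{Samuel multiplicity for several commuting operators}, J. Operator Theory \textbf{60} (2008), 399--414.

\bibitem{EP} J. Eschmeier and M. Putinar, \emph{Spectral decompositions and analytic sheaves}, Oxford University Press, 1996.

\bibitem{Fa07} X. Fang, \emph{Additive invariants on the Hardy space over the polydisc}, J. Funct. Anal. \textbf{253} (2007), 359--372.

\bibitem{Fa09} X. Fang, \emph{The Fredholm index of a pair of commuting operators. II}, J. Funct. Anal. \textbf{256} (2009), 1669--1692.

\bibitem{GlRS} J. Gleason, S. Richter, and C. Sundberg, \emph{On the index of invariant subspaces in spaces of analytic functions of several complex variables}, J. Reine Angew. Math. \textbf{587} (2005), 49--76.

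\bibitem{GrRS} D. C. V. Greene, S. Richter, and C. Sundberg, \emph{The structure of inner multipliers on spaces with complete Nevanlinna Pick kernels}, J. Funct. Anal. \textbf{194} (2002), 311--331.

\bibitem{GY} K. Guo and R. Yang, \emph{The core function of submodules over the bidisk}, Indiana Univ. Math. J. \textbf{53} (2004), 205--222.

\bibitem{He} H. Hedenmalm, \emph{An invariant subspace of the Bergman space having the codimension two property}, J. Reine Angew. Math. \textbf{443} (1993), 1--9.

\bibitem{HRS} H. Hedenmalm, S. Richter, and K. Seip, \emph{Interpolating sequences and invariant subspaces of given index in the Bergman spaces}, J. Reine Angew. Math. \textbf{477} (1996), 13--30.

\bibitem{LIY} S. Luo, K. J. Izuchi, and R. Yang, \emph{Hilbert--Schmidtness of some finitely generated submodules in $H^2(\D^2)$}, arXiv:1808.08880.

\bibitem{MT} S. McCullough and T. T. Trent, \emph{Invariant subspaces and Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{178} (2000), 226--249.

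\bibitem{Ru69} W. Rudin, \emph{Function theory in polydiscs}, W. A. Benjamin, New York, 1969.

\bibitem{Ru80} W. Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer-Verlag, New York, 1980.

\bibitem{Ya01} R. Yang, \emph{Operator theory in the Hardy space over the bidisk. III}, J. Funct. Anal. \textbf{186} (2001), 521--545.

\bibitem{Ya19} R. Yang, \emph{A brief survey of operator theory in $H^2(\D^2)$}, Handbook of analytic operator theory, CRC Press, 2019, pp.~223--258; arXiv:1810.00133.

\end{thebibliography}

\end{document}
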